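# The two-trust-region problem has no exact semidefinite representation in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open question whether quadratic optimization over the intersection of two ellipsoids has an exact semidefinite representation. We show that it does not, already in dimension three, with auxiliary variables and matrices of any size allowed. We determine exactly which pairs of ellipsoids are exceptions. The same obstruction rules out exact representations for three balls and for a ball with two intersecting linear cuts. It also completes the classification of the symmetric cones whose copositive cone is a spectrahedral shadow.

## 1. Introduction

A *quadratic* is a real polynomial of degree at most two. For a compact semialgebraic set $S\subset\mathbb R^n$, put
$$\mathcal C(S)=\operatorname{conv}\{(x,xx^T):x\in S\}.$$
Minimizing a quadratic over $S$ amounts to minimizing an affine function over $\mathcal C(S)$.

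Call $S$ **representable** if $\mathcal C(S)$ is a *spectrahedral shadow*, that is, an affine image of the solution set of a linear matrix inequality. Equivalently, a single semidefinite relaxation is exact for all quadratic objectives. Its constraints may depend on $S$ in any way, but not on the objective.

An *ellipsoid* is a set $\{g\le0\}$ with nonempty interior, where $g$ is a strictly convex quadratic. Minimizing a quadratic over the intersection of two ellipsoids is the two-trust-region, or Celis–Dennis–Tapia, problem. It can be solved to any prescribed accuracy in polynomial time [2].

### Previous results

The following sets were known to be representable:

- a ball with at most one linear cut (Sturm and Zhang [17]);
- a ball with two parallel cuts (Burer and Anstreicher [5]), or more generally with non-intersecting cuts (Burer and Yang [7]);
- the intersection of two balls (Kelly, Ouyang and Yang [12]; Burer [4]).

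For two general ellipsoids, Yang and Burer [19] described the valid inequalities when $n=2$. Strengthened relaxations for general $n$ were developed in [5], [1], [4] and, in September 2026, [6]. None was known to be exact. Burer [4] also notes that no exact representation is known for three or more balls. To my knowledge, no nonexistence result was known for two ellipsoids, three balls, or a ball with two cuts.

Scheiderer [15] found the first convex semialgebraic sets that are not spectrahedral shadows. Bodirsky, Kummer and Thom [3] proved that the copositive cone of order at least five is not one. Nishijima [14] extended this to copositivity over symmetric cones of rank at least five, and left ranks three and four open.

### New results

If the interiors of two ellipsoids are disjoint, or one ellipsoid contains the other, their intersection is empty, a point, or an ellipsoid. It is then representable. Our main theorem decides every other case.

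**Theorem A.** Let $n\ge2$. Let $E_i=\{g_i\le0\}\subset\mathbb R^n$, $i=1,2$, be ellipsoids whose interiors meet and neither of which contains the other. Then $E_1\cap E_2$ is representable if and only if
$$g_2-\lambda g_1=\ell_1\ell_2\quad\text{for some }\lambda>0\text{ and real affine functions }\ell_1,\ell_2. \tag{$*$}$$
Constant factors $\ell_i$ are allowed. Condition $(*)$ always holds for $n=2$, and fails for generic pairs for every $n\ge3$.

For example,
$$\{x\in\mathbb R^3:\ x_1^2+x_2^2+x_3^2\le1,\ \ x_1^2+2x_2^2+4x_3^2\le3\}$$
is not representable. Here the homogenized matrix of $g_2-\lambda g_1$ is $\operatorname{diag}(\lambda-3,1-\lambda,2-\lambda,4-\lambda)$. Its rank is at least three, while $(*)$ requires rank at most two.

**Theorem B.** Let $n\ge3$.

1. Let $S=\{g_0\le0,\dots,g_m\le0\}\subset\mathbb R^n$, where the $g_i$ are polynomials and $g_0$ is a strictly convex quadratic. Suppose that at some point of $S$ the constraint $g_0$ and at least two others are active, and the active gradients are linearly independent. Then $S$ is not representable.
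2. Let $S$ be a ball with two linear cuts, neither redundant, and suppose $S$ has interior. Then $S$ is representable if and only if the two hyperplanes do not meet in the open ball.
3. Let $S$ be an intersection of finitely many distinct balls, with linearly independent active gradients at every point of $S$. Then $S$ is representable if and only if no point of $S$ lies on three of the spheres.

For a closed convex cone $K$, let $\mathrm{CP}(K)$ be the convex cone generated by the matrices $xx^T$, $x\in K$. Its dual $\mathrm{COP}(K)$ consists of the quadratic forms nonnegative on $K$. Let $L^m$ be the Lorentz cone in $\mathbb R^m$.

**Theorem C.** For a symmetric cone $K$, the cones $\mathrm{CP}(K)$ and $\mathrm{COP}(K)$ are spectrahedral shadows if and only if $K$ is isomorphic to $\mathbb R^r_+$ with $r\le4$, to $L^m$, or to $L^m\times\mathbb R_+$.

### The idea

Wang, Sheu and Nguyen [18] show that a system of two quadratic (in)equalities is unsolvable for one of three reasons:

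- a positive Lagrangian;
- a nonnegative Lagrangian, followed by restriction to its zero set;
- *separation*, in which one level set passes between the two components of the other set.

Our obstruction has features resembling the last two mechanisms. Restricting to zero sets of nonnegative quadratics reduces our sets to surfaces with boundary. After magnification, plane sections of these surfaces give systems such as
$$Y\ge0,\qquad (Y+\delta)(Y-1)\ge0 .$$
For $\delta>0$, the set $\{Y=0\}$ separates the solution set of the second inequality in the sense of [18], and the system implies $Y\ge1$. At $\delta=0$ the separation collapses and the isolated solution $Y=0$ appears. A semidefinite representation would give certificates of $Y\ge1$ that survive this limit, which is impossible.

The passage from representations to sums of squares, and the use of magnification, come from Scheiderer [15]; see also Fawzi [10]. Sums of squares with fractional exponents appear in [3]. The failure of bounded-degree certificates under degeneration is in the spirit of Stengle [16].

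## 2. Tools

Representability is invariant under affine changes of coordinates. For a space $U$ of functions, $\Sigma U^2$ denotes the set of finite sums of squares of its elements.

**Lemma 1.** If $S$ is representable and the quadratic $q$ is nonnegative on $S$, then $S\cap\{q=0\}$ is representable. In particular, so is the intersection of $S$ with any affine subspace.

*Proof.* The set $\mathcal C(S\cap\{q=0\})$ is cut out of $\mathcal C(S)$ by the linearized equation $q=0$. For an affine subspace, let $q$ be the squared distance to it. ∎

**Lemma 2** (cf. [15, 10]). If $S$ is representable, there is a finite-dimensional space $U$ of bounded semialgebraic functions on $S$ such that every quadratic nonnegative on $S$ lies in $\Sigma U^2$.

*Proof.* Write $\mathcal C(S)=\pi(\{z:A(z)\succeq0\})$ with $\pi$ and $A$ affine. Restrict to the affine hull of the spectrahedron and remove the common kernel of the matrices $A(z)$. We may then assume $A(z)\succ0$ for some $z$. By semialgebraic choice, there is a semialgebraic map $z(x)$ on $S$ with $A(z(x))\succeq0$ and $\pi(z(x))=(x,xx^T)$.

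A quadratic $f\ge0$ on $S$ induces an affine function of $z$ that is nonnegative on the spectrahedron. By semidefinite duality, this function equals $c+\langle G,A(z)\rangle$ with $c\ge0$ and $G\succeq0$. Hence
$$f(x)=c+\|G^{1/2}A(z(x))^{1/2}\|_F^2 .$$
So $f\in\Sigma U_0^2$, where $U_0$ is spanned by $1$ and the entries of $A(z(x))^{1/2}$. Each function being squared is bounded, because $f$ is. Let $U$ be the subspace of bounded elements of $U_0$. ∎

**Lemma 3.** Let maps $v_j:\Omega\to\mathbb R^m$ converge pointwise to a map $v$ whose components are linearly independent. Let $F_j$ be a sum of squares of linear combinations of the components of $v_j$, and suppose $F_j\to F$ pointwise. Then $F$ is a sum of squares of linear combinations of the components of $v$.

*Proof.* Write $F_j=v_j^TG_jv_j$ with $G_j\succeq0$. Choose $p_1,\dots,p_m\in\Omega$ so that $B=[v(p_1)\cdots v(p_m)]$ is invertible, and define $B_j$ likewise from $v_j$. The positive semidefinite matrices $B_j^TG_jB_j$ have bounded diagonal entries $F_j(p_i)$, so they are bounded. Since $B_j\to B$, the $G_j$ are bounded. A limit point $G\succeq0$ gives $F=v^TGv$. ∎

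**Lemma 4.** Let $V$ be a finite-dimensional space of real-analytic functions on a connected neighbourhood of $0\in\mathbb R^2$, and let $a,b$ be positive integers. Suppose $\varphi_\rho\in\Sigma V^2$ for small $\rho>0$, and
$$\varphi_\rho(\rho^ar,\rho^bs)\to F(r,s)\quad\text{pointwise on }(0,1)^2\text{ as }\rho\downarrow0,$$
where $F$ is a polynomial. Then $F$ is a sum of squares of polynomials.

*Proof.* Give $r,s$ the weights $a,b$, and filter $V$ by weighted order of vanishing at $0$. Choose a basis $v_1,\dots,v_m$ adapted to this filtration. The lowest-weight parts $\bar v_i$ of the $v_i$ are then linearly independent polynomials. If $\bar v_i$ has weight $e_i$, then $\rho^{-e_i}v_i(\rho^ar,\rho^bs)\to\bar v_i(r,s)$. Apply Lemma 3. ∎

The next lemma is a form of the Abhyankar–Jung theorem.

**Lemma 5.** Let $U$ be a finite-dimensional space of bounded semialgebraic functions on a square $(0,\eta)^2$. There are integers $k\ge2$ and $N\ge1$ such that, for each $u\in U$, the function $u(r^N,r^{kN}s^N)$ of small $r,s>0$ extends real-analytically to a neighbourhood of $0$.

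*Proof.* Each member $u_i$ of a basis satisfies $P_i(y,t,u_i(y,t))=0$ for a squarefree polynomial $P_i$ of degree $d_i\ge1$ in its last variable. Let $a_i(y,t)$ be its leading coefficient. Choose a nonzero polynomial $D(y,t)$ that is divisible by all the $a_i$ and all the discriminants of the $P_i$, and that vanishes at all discontinuities of the $u_i$.

Write $D=t^\beta(y^\alpha c(y)+tD_1(y,t))$ with $c(0)\ne0$, and take $k\ge\alpha+2$. On a small complex bidisc about $0$, the function $D(y,y^k\tau)$ is a monomial times a nowhere-vanishing function. Off the axes, the roots of $P_i(y,y^k\tau,\cdot)$ therefore form an unramified covering.

Let $N$ be divisible by every $d_i!$. The substitution $(y,\tau)=(r^N,s^N)$ makes the monodromy trivial. The roots thus become single-valued holomorphic functions on a product of punctured discs. By continuity, $u_i(r^N,r^{kN}s^N)$ agrees with one such root $h$ for all small $r,s>0$.

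The function $a_ih$ satisfies a monic equation with bounded coefficients. It is therefore bounded, and extends holomorphically across the axes. After our substitutions, $a_i$ is a monomial times a unit. So $h=r^{-p}s^{-q}\tilde h$ with $\tilde h$ holomorphic and $p,q\ge0$ minimal.

If $p>0$, then $\tilde h(0,s)\ne0$ for some small real $s>0$, and $u_i$ is unbounded. Hence $p=0$, and likewise $q=0$. Finally, $h$ is real on a real open set, so its Taylor coefficients are real. ∎

## 3. Collapsing separation defeats sums of squares

We use the following model surfaces $\Psi(\Delta)\subset\mathbb R^d$. Each comes with polynomials $b_\delta$, for $\delta\ge0$.

**Corner model** ($d=3$). Here $\Delta=\{(Y,T):Y\ge0,\ T\ge0\}$ and
$$\Psi(Y,T)=(Y,Y^2,T),\qquad b_\delta(Y)=(Y+\delta)(Y-1).$$

**Edge models** ($d=3$ or $4$). Here $\Delta=\{(Y,T):T\ge0\}$ and
$$\Psi(Y,T)=(Y,\dots,Y^{d-1},\,Y^d+(-1)^dT),\qquad b_\delta(Y)=(Y^2+\delta)(Y-1)(3-Y)^{d-3}.$$

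In each model $\Psi(\Delta)$ is closed, and there is an affine function $\Lambda_\delta$ on $\mathbb R^d$ with
$$\Lambda_\delta(\Psi(Y,T))=T-b_\delta(Y).$$
For the edge models this holds because $-b_\delta$ has leading term $(-1)^dY^d$.

Let $\delta>0$. If $(Y,T)\in\Delta$ and $Y<1$, then $b_\delta(Y)<0$. So $\Lambda_\delta$ has no zero on $\Psi(\Delta)\cap\{X_1<1\}$. Put
$$p_\delta(X)=X_1-1+\delta(1+\|X\|^2).$$
The set $\{p_\delta\le0\}$ is compact and lies in $\{X_1<1\}$. We can therefore choose $\kappa_\delta>0$ so large that the quadratic $Q_\delta=p_\delta+\kappa_\delta\Lambda_\delta^2$ satisfies
$$Q_\delta>0\text{ on }\Psi(\Delta),\qquad \{Q_\delta\le0\}\text{ is compact}. \tag{1}$$

Fix $N\ge1$. Let $\nu=N$ in the corner model and $\nu=1$ in the edge models. Define
$$F_\delta(r,s)=Q_\delta(\Psi(r^\nu,s^N)).$$

**Proposition 6.** In each model and for each $N$, there is $\delta>0$ such that $F_\delta$ is not a sum of squares in $\mathbb R[r,s]$.

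*Proof.* Suppose every $F_\delta$ is a sum of squares. On the interval $I=(1,2^{1/\nu})$, define
$$\sigma_\delta(r)=b_\delta(r^\nu)^{1/N}>0\qquad(\delta\ge0).$$
The degrees of the $F_\delta$, and hence of the polynomials being squared, are bounded independently of $\delta$. Reduce those polynomials modulo $s^N-b_\delta(r^\nu)$. This shows that on $I$ the function $F_\delta(r,\sigma_\delta(r))$ is a sum of squares of linear combinations of
$$r^i\sigma_\delta(r)^j,\qquad 0\le i\le m,\quad 0\le j<N, \tag{2}$$
with $m$ independent of $\delta$.

The term $\kappa_\delta\Lambda_\delta^2$ vanishes when $s=\sigma_\delta(r)$. Consequently
$$F_\delta(r,\sigma_\delta(r))\to r^\nu-1\quad\text{on }I\text{ as }\delta\downarrow0 .$$

The polynomial $b_0(r^\nu)$ has a simple zero at $r=1$. By Eisenstein's criterion, $P(r,s)=s^N-b_0(r^\nu)$ is irreducible. By Bézout's theorem, every polynomial vanishing on the arc $\{(r,\sigma_0(r)):r\in I\}$ is a multiple of $P$. In particular, the functions (2) are linearly independent when $\delta=0$.

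Lemma 3 now gives polynomials $R_l$ such that
$$r^\nu-1-\sum_lR_l(r,s)^2$$
vanishes on the arc. It is therefore a multiple of $P$. But $P(0,0)=0$, so $-1=\sum_lR_l(0,0)^2$, a contradiction. ∎

## 4. A local obstruction

Let $\Phi(y,t)$ be an analytic semialgebraic embedding of a neighbourhood of $0\in\mathbb R^2$ into $\mathbb R^d$. Put $\gamma(y)=\Phi(y,0)$ and
$$W(y)=\det(\gamma',\dots,\gamma^{(d)}),\qquad W^*(y)=\det(\gamma',\dots,\gamma^{(d-1)},\partial_t\Phi(y,0)).$$

**Proposition 7.** A compact semialgebraic set $S\subset\mathbb R^d$ is not representable in either of the following cases.

- **(a) Edge.** We have $d\in\{3,4\}$, the set $S$ coincides near $\Phi(0)$ with $\Phi(\{t\ge0\})$, and $(-1)^dW(0)W^*(0)>0$.
- **(b) Corner.** We have $d=3$, the set $S$ coincides near $\Phi(0)$ with $\Phi(\{y\ge0,\ t\ge0\})$, and $W^*(0)\ne0$.

For $d=3$, the condition $W(0)W^*(0)\ne0$ suffices in (a), since $y\mapsto-y$ reverses the sign of this product.

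*Proof.* Suppose $S$ is representable, and take $U$ from Lemma 2. Apply Lemma 5 to $\{u\circ\Phi:u\in U\}$ on a small square $(0,\eta)^2$. This fixes $k$ and $N$. We show that $F_\delta$ is a sum of squares for every $\delta>0$, contradicting Proposition 6.

**Step 1: coordinates.**

In case (a), choose a small $y_0>0$. The hypotheses still hold at $(y_0,0)$. Each $u(\Phi(y,t))$ is an analytic function of $y^{1/N}$ and $t^{1/N}y^{-k/N}$, for $y$ near $y_0$ and small $t>0$. Shift $y$ so that $y_0$ becomes $0$. Then
$$u(\Phi(r,s^N)),\ s>0,\quad\text{extends analytically near }0\text{ for each }u\in U. \tag{3}$$

Take affine coordinates with origin $\gamma(0)$ and basis $\gamma^{(i)}(0)/i!$, $1\le i\le d$. The last coordinate of $\partial_t\Phi(0)$ has the sign of $W^*(0)/W(0)$, namely $(-1)^d$. Rescale $t$ by a positive constant so that this coordinate equals $(-1)^d$. Property (3) is preserved. For $t\ge0$,
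$$\Phi_i=y^i+O(|y|^{d+1}+t)\quad(i<d),$$
$$\Phi_d=y^d+(-1)^dt+O(|y|^{d+1}+|y|t+t^2).$$
Use the edge model, and put $j=d$.

In case (b), if $W\not\equiv0$, then case (a) applies at $\Phi(y_0,0)$ for some small $y_0>0$. So assume $W\equiv0$. Then $\gamma$ has nonzero curvature and zero torsion, so it lies in its osculating plane. Take affine coordinates with origin $\gamma(0)$ and basis $\gamma'(0),\ \gamma''(0)/2,\ \partial_t\Phi(0)$. Then
$$\Phi_1=y+O(|y|^3+t),\qquad \Phi_2=y^2+O(|y|^3+t),\qquad \Phi_3=t+O(|y|t+t^2).$$
Use the corner model, and put $j=k+1\ge3$.

In both cases, let $D_\varepsilon=\operatorname{diag}(\varepsilon^{-1},\dots,\varepsilon^{-(d-1)},\varepsilon^{-j})$. As $\varepsilon\downarrow0$,
$$D_\varepsilon\Phi(\varepsilon Y,\varepsilon^jT)\to\Psi(Y,T)\quad\text{uniformly on bounded subsets of }\Delta. \tag{4}$$

**Step 2: for fixed $\delta>0$, the quadratic $f_\varepsilon(x)=Q_\delta(D_\varepsilon x)$ is positive on $S$ for all small $\varepsilon$.**

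Otherwise there are points $x_\varepsilon\in S$ with $f_\varepsilon(x_\varepsilon)\le0$, along a sequence $\varepsilon\downarrow0$. By (1), the points $D_\varepsilon x_\varepsilon$ are bounded. Thus $x_\varepsilon\to0$, and $x_\varepsilon=\Phi(y,t)$ with $(y,t)\in\Delta$ tending to $0$.

The last coordinate gives $t=O(\varepsilon^j+|y|^d)$ in case (a), and $t=O(\varepsilon^j)$ in case (b). The first coordinate gives $|y|=O(\varepsilon+t)$. Together these yield $y=O(\varepsilon)$ and $t=O(\varepsilon^j)$.

By (4), a subsequence of $D_\varepsilon x_\varepsilon$ converges to a point of $\Psi(\Delta)$. At that point $Q_\delta\le0$, contradicting (1).

**Step 3: passing to the limit.**

By Step 2, $f_\varepsilon\in\Sigma U^2$ for small $\varepsilon$. Put $\varepsilon=\rho^N$.

In case (a), let $V$ be the space of analytic extensions in (3). Apply Lemma 4 to $\varphi_\rho=f_\varepsilon(\Phi(r,s^N))$, with weights $(N,d)$. By (4) the limit is $F_\delta(r,s)$, so $F_\delta$ is a sum of squares.

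In case (b), let $V$ be the space of analytic extensions given by Lemma 5. Apply Lemma 4 to $\varphi_\rho=f_\varepsilon(\Phi(r^N,r^{kN}s^N))$, with weights $(1,1)$. By (4) the limit is $F_\delta(r,r^ks)$, which is therefore a sum of squares. Replacing $s$ by $s/r^k$ writes $F_\delta$ as a sum of squares in $\mathbb R[r,r^{-1},s]$. No negative power of $r$ can occur, because the lowest-order terms in $r$ of a sum of real squares do not cancel.

In both cases $F_\delta$ is a sum of squares of polynomials for every $\delta>0$, with the same $N$. This contradicts Proposition 6. ∎

## 5. A positive result: double wedges

We use two known facts.

- **(F1)** [17] Let $J$ be symmetric. Every $Z\succeq0$ with $\langle J,Z\rangle\ge0$ is a sum of matrices $ww^T$ with $w^TJw\ge0$.
- **(F2)** [11] The convex hull of a finite union of compact spectrahedral shadows is a spectrahedral shadow. Hence finite unions of representable sets are representable.

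**Lemma 8.** Let $E$ be an ellipsoid, let $\ell_1,\ell_2$ be affine, and put $S=E\cap\{\ell_1\ge0,\ \ell_2\ge0\}$. There is a compact spectrahedron $\mathcal R$ with
$$\mathcal C(S)\subset\mathcal R\subset\mathcal C\big(S\cup(E\cap\{\ell_1\ell_2=0\})\big).$$
Consequently, $E\cap\{\ell_1\ell_2\ge0\}$ is representable.

The set $\mathcal R$ is the standard SOC-RLT relaxation [5, 17]. The decomposition below adapts ideas of Burer [4] and of Kılınç-Karzan and Sun [13].

*Proof.* Take $E$ to be the unit ball. Put $L=L^{n+1}$ and $J=\operatorname{diag}(1,-I)$, and write $\ell_i(x)=a_i^T(1,x)$. Identify $(x,X)$ with $Z=\begin{pmatrix}1&x^T\\x&X\end{pmatrix}$. Define
$$\mathcal R=\{Z\succeq0:\ Z_{00}=1,\ \langle J,Z\rangle\ge0,\ Za_1\in L,\ Za_2\in L,\ a_1^TZa_2\ge0\}.$$
This set is compact and contains $\mathcal C(S)$.

Call $w\in L$ *good* if $a_1^Tw$ and $a_2^Tw$ are both nonnegative, or if one of them is zero. It suffices to write each extreme point $Z$ of $\mathcal R$ as a sum of matrices $ww^T$ with $w$ good. By (F1), and replacing $w$ by $-w$ where needed, such a decomposition exists for every $Z'$ satisfying
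$$Z'\succeq0,\qquad \langle J,Z'\rangle\ge0,\qquad Z'a_i=0\ \text{ for some }i. \tag{5}$$
Put $v_i=Za_i$ and $\alpha_i=a_i^TZa_i$. Both $v_i$ are good.

*Case 1: some $v_i$ lies in $\partial L$.* If $\alpha_i=0$, then $Z$ satisfies (5). Otherwise $Z-v_iv_i^T/\alpha_i$ satisfies (5), since $v_i^TJv_i=0$.

*Case 2: $v_1,v_2\in\operatorname{int}L$ and $a_1^TZa_2=0$.* The matrix
$$Z_0=Z-v_1v_1^T/\alpha_1-v_2v_2^T/\alpha_2$$
is positive semidefinite and annihilates $a_1$ and $a_2$. Put
$$c_i=v_i^TJv_i/\alpha_i>0,\qquad \theta_i=\frac{c_i}{c_1+c_2},\qquad Z_i=v_iv_i^T/\alpha_i+\theta_iZ_0 .$$
Then $Z=Z_1+Z_2$ and $\langle J,Z_i\rangle=\theta_i\langle J,Z\rangle\ge0$. Also $Z_1a_2=Z_2a_1=0$. So both summands satisfy (5).

*Case 3: $v_1,v_2\in\operatorname{int}L$ and $a_1^TZa_2>0$.* The last three constraints of $\mathcal R$ are inactive. So $Z$ is extreme in $\{Z\succeq0:Z_{00}=1,\ \langle J,Z\rangle\ge0\}$. By (F1), $Z=ww^T$ with $w\in L$. Since $v_i=(a_i^Tw)w\in L$ for both $i$, the vector $w$ is good.

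This proves the inclusions. They show that $\mathcal C(E\cap\{\ell_1\ell_2\ge0\})$ is the convex hull of the two sets $\mathcal R$ belonging to $(\ell_1,\ell_2)$ and $(-\ell_1,-\ell_2)$. Apply (F2). ∎

## 6. Proof of Theorem A

**Sufficiency.** If $(*)$ holds, then
$$E_1\cap E_2=(E_2\cap\{\ell_1\ell_2\ge0\})\cup(E_1\cap\{(-\ell_1)\ell_2\ge0\}).$$
This extends the splitting used for two balls in [12]. By Lemma 8 and (F2), the intersection is representable. The representation uses four copies of $\mathcal R$, so it has polynomial size.

**A sign change.** The function $g_2$ takes both signs on $\partial E_1$. Indeed, if $g_2\le0$ there, then $E_1\subset E_2$ by convexity. If $g_2\ge0$ there, then the connected set $\operatorname{int}E_2$ meets $\operatorname{int}E_1$ and misses $\partial E_1$, so $E_2\subset E_1$.

**The case $n=2$.** By the sign change, the two boundaries share two distinct points. On the line through them, $g_1$ and $g_2$ have the same two roots and positive leading coefficients. So $g_2-\lambda g_1$ vanishes on that line for some $\lambda>0$, which gives $(*)$.

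From now on $n\ge3$. Write $g_i(x)=(1,x)^TG_i(1,x)$ with $G_i$ symmetric. Both matrices are invertible. Condition $(*)$ forces $G_2-\lambda G_1$ to have corank at least two, so $\det(G_2-\lambda G_1)$ has a multiple root. Thus $(*)$ fails generically.

It remains to prove that $E_1\cap E_2$ is not representable when $(*)$ fails.

**A transversal point.** Let $x$ lie on both boundaries, with linearly dependent gradients. Then $g_2-\lambda g_1$ and its gradient vanish at $x$ for some $\lambda$. Equivalently, $(G_2-\lambda G_1)(1,x)=0$.

Only finitely many $\lambda$ make this matrix singular. Its rank is always at least two, because $g_2-\lambda g_1$ changes sign on $\partial E_1$. Hence all such points $x$ lie in finitely many affine subspaces of dimension at most $n-2$.

These subspaces meet $\partial E_1$ in closed submanifolds of codimension at least two in $\partial E_1$. The complement of their union in $\partial E_1$ is connected and dense. So $g_2$ takes both signs on this complement, and has a zero $p$ there. The gradients at $p$ are linearly independent.

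**A three-dimensional section.** Translate $p$ to $0$, and write $g_i=l_i+q_i$ with $l_i$ a linear form and $q_i$ a quadratic form. Choose $e\in\ker l_1\cap\ker l_2$ with $q_1(e)=1$. Put $\lambda=q_2(e)>0$ and
$$h=g_2-\lambda g_1=l+q,\qquad l=l_2-\lambda l_1,\quad q=q_2-\lambda q_1 .$$
Then $l$ and $l_1$ are linearly independent, and $q(e)=0$.

The form $q$ does not vanish identically on $\ker l$. Otherwise $l$ would divide $h$, and $(*)$ would hold. We can therefore choose $m,m'\in\mathbb R^n$ with
$$l(m)=0,\quad l_1(m)=-1,\quad q(m)\ne0,\qquad l(m')=-1,\quad l_1(m')=0 .$$
On $H=\operatorname{span}(e,m,m')$, use the coordinates $x=ye+zm+wm'$. Then
$$g_1=-z+y^2+(\text{quadratic terms divisible by }z\text{ or }w),$$
$$h=-w+\alpha yz+\beta z^2+w\cdot(\text{a linear form}),\qquad\beta=q(m)\ne0 .$$
By Lemma 1, it suffices to show that
$$S'=E_1\cap E_2\cap H\cap\{g_1=0\}=\{x\in H:\ g_1=0,\ h\le0\}$$
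is not representable.

**Its edge is not planar.** The functions $y$ and $t=-h$ are local coordinates at $0$ on the surface $\{g_1=0\}\subset H$. Let $\Phi(y,t)$ be the resulting parametrization. It is analytic and semialgebraic, $S'$ coincides near $0$ with $\Phi(\{t\ge0\})$, and $\partial_t\Phi(0)=(0,0,1)$.

The curve $\gamma(y)=(y,z(y),w(y))$ satisfies
$$z=y^2+O(y^3),\qquad w\,(1+O(y))=\alpha yz+\beta z^2 .$$
Hence $w=cy^\mu+O(y^{\mu+1})$ with $c\ne0$, where $\mu=3$ if $\alpha\ne0$ and $\mu=4$ otherwise. It follows that $W^*(0)=2$ and
$$W=z''w'''-z'''w''=2c\,\mu(\mu-1)(\mu-2)\,y^{\mu-3}+O(y^{\mu-2}).$$
So $W(y)W^*(y)\ne0$ for small $y\ne0$. Proposition 7(a), applied at such a point, shows that $S'$ is not representable. ∎

## 7. Proof of Theorem B

**Part 1.** By linear independence, we can move to a nearby point $p\in S$ where exactly three constraints are active, say $g_0,g_1,g_2$. Choose a three-dimensional affine subspace $H\ni p$ on which their gradients remain independent.

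The functions $y=-g_1$ and $t=-g_2$ are local coordinates on $H\cap\{g_0=0\}$. In the resulting parametrization, $S'=S\cap H\cap\{g_0=0\}$ coincides near $p$ with $\Phi(\{y\ge0,\ t\ge0\})$.

The vectors $\gamma'(0)$ and $\partial_t\Phi(0)$ span the tangent plane. Differentiating $g_0(\gamma)=0$ twice gives
$$\nabla g_0\cdot\gamma''=-\gamma'^T(\nabla^2g_0)\gamma'\ne0 .$$
So $\gamma''(0)$ is not tangent, and $W^*(0)\ne0$. Apply Proposition 7(b) and Lemma 1.

**Part 2.** Write $S=E\cap\{\ell_1\ge0,\ \ell_2\ge0\}$. The hypotheses make the two hyperplanes distinct. If they meet in the open ball, their intersection has dimension $n-2\ge1$ and crosses the sphere transversally. Part 1 then applies.

The converse is essentially known [7], and also follows from Lemma 8. Suppose the hyperplanes do not meet in $\operatorname{int}E$. Since the first cut is not redundant, some point of $E$ has $\ell_1<0\le\ell_2$. The segment joining it to an interior point of $S$ contains a point of $\operatorname{int}E$ with $\ell_1=0<\ell_2$. By connectedness, $\ell_2\ge0$ on $E\cap\{\ell_1=0\}$. The same holds with the indices exchanged. Thus $E\cap\{\ell_1\ell_2=0\}\subset S$, and Lemma 8 gives $\mathcal R=\mathcal C(S)$.

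**Part 3.** Necessity follows from Part 1. For sufficiency, suppose no point of $S$ lies on three spheres. Write the balls as $B_i=\{\|x\|^2+\ell_i(x)\le0\}$ with $\ell_i$ affine. Call $x$ *triple* if $\max_i\ell_i(x)$ is attained by at least three indices.

We claim that every triple point starts an unbounded path of triple points. Consider the unbounded polyhedron
$$P=\{(x,\tau):\ \tau\ge\ell_i(x)\text{ for all }i\}\subset\mathbb R^{n+1}.$$
A triple point lifts to a face of $P$ on which three constraints are active. If this face is unbounded, follow a ray in it. Otherwise, move within it to a vertex of $P$, and then follow an edge path ending in an unbounded edge. At least $n\ge3$ constraints are active on each edge. Projecting to $\mathbb R^n$ proves the claim.

If $S$ contained a triple point, then along such a path $\|x\|^2+\max_i\ell_i(x)$ would go from a nonpositive value to $+\infty$. At a zero we would have a point of $S$ on three spheres. So $S$ has no triple point.

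Now
$$S=\bigcup_i\big(B_i\cap\{\ell_i\ge\ell_j\text{ for all }j\ne i\}\big).$$
Each piece is a ball with linear constraints, no two of which are active at the same feasible point. Burer and Yang [7] proved that the SOC-RLT relaxation of such a set is exact for every quadratic objective. Each piece is therefore representable, and (F2) finishes the proof. ∎

## 8. Proof of Theorem C

The closed cones $\mathrm{CP}(K)$ and $\mathrm{COP}(K)$ are dual to each other, and duals of spectrahedral shadows are spectrahedral shadows. So it suffices to treat $\mathrm{CP}(K)$.

For a linear subspace $H$, the cone $\mathrm{CP}(K\cap H)$ is a linear section of $\mathrm{CP}(K)$. For a compact base $S$ of $K\cap H$, the set $\mathcal C(S)$ is an affine image of an affine section of $\mathrm{CP}(K\cap H)$. Hence if $\mathrm{CP}(K)$ is a spectrahedral shadow, every such base is representable. We exclude two sections.

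**Real positive semidefinite $3\times3$ matrices.** Restrict to the Hankel matrices $(x_{i+j})_{0\le i,j\le2}$ of trace one, with coordinates $(x_1,\dots,x_4)$. By Lemma 1, we may also impose that the nonnegative minor $x_0x_2-x_1^2$ vanishes.

Near the origin, put $y=x_1/x_0$. The vector $(y,-1,0)$ then lies in the kernel of the matrix. So the resulting set is locally
$$\Phi(y,t)=\frac{(y,\ y^2,\ y^3,\ y^4+t)}{1+y^2+y^4+t},\qquad t\ge0 .$$
Here $W(0)=1!\,2!\,3!\,4!$ and $W^*(0)=1!\,2!\,3!$. Proposition 7(a), with $d=4$, shows that this set is not representable.

**The cone $L^3\times\mathbb R^2_+$.** In coordinates $(v_0,v_1,v_2,a,b)$, take the section $a=v_1$ and the base $v_0+b=1$. By Lemma 1, we may impose $v_0^2=v_1^2+v_2^2$. In coordinates $(v_1,v_2,b)$, the resulting set near $(0,1,0)$ is
$$\Phi(y,t)=\big(y,\ \sqrt{(1-t)^2-y^2},\ t\big),\qquad y,t\ge0 .$$
Here $W^*(0)=-1$, so Proposition 7(b) applies.

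**Classification.** A symmetric cone is a product of rays, Lorentz cones $L^m$ with $m\ge3$, and cones of positive semidefinite Hermitian matrices of order at least three over $\mathbb R$, $\mathbb C$, $\mathbb H$ or, in order three, $\mathbb O$ [9]. A factor of the last type gives the first excluded section. A Lorentz factor together with other factors of total rank at least two gives the second. Only $\mathbb R^r_+$, $L^m$ and $L^m\times\mathbb R_+$ remain.

The cone $\mathrm{CP}(\mathbb R^r_+)$ is a spectrahedral shadow for $r\le4$ [8], and is not one for $r\ge5$ [3]. By (F1), with $J=\operatorname{diag}(1,-I)$,
$$\mathrm{CP}(L^m)=\{V\succeq0:\ \langle J,V\rangle\ge0\}.$$
Finally (cf. [17]),
$$\mathrm{CP}(L^m\times\mathbb R_+)=\Big\{Z=\begin{pmatrix}V&v\\v^T&\alpha\end{pmatrix}\succeq0:\ \langle J,V\rangle\ge0,\ v\in L^m\Big\}.$$
The inclusion $\subset$ is clear. For the converse, let $Z$ span an extreme ray of the right side.

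If $v\in\partial L^m$, subtract $(v,\alpha)(v,\alpha)^T/\alpha$, or nothing if $\alpha=0$. The remainder has zero last row and column, and its upper block lies in $\mathrm{CP}(L^m)$.

If $v\in\operatorname{int}L^m$, then $Z$ also spans an extreme ray of $\{Z\succeq0:\langle J,V\rangle\ge0\}$. By (F1) it has rank one, so $Z=(v,\alpha)(v,\alpha)^T/\alpha$.

In both cases $Z\in\mathrm{CP}(L^m\times\mathbb R_+)$. ∎
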